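\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sW}{\mathscr W}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\LE}{\mathsf{LE}}

\title{\bf Indistinguishability of level sets and of tuples of trees\\ in the uniform spanning forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend in two directions Hutchcroft's theorem that $k$-tuples of trees in the uniform spanning forest of $\Z^d$, $d\geq5$, cannot be told apart by tail properties. First, the theorem remains true, up to parity, when a level set is marked in each tree. Second, $k$-tuples of trees are indistinguishable by \emph{all} translation-invariant properties, tail or not, if and only if $k(d-4)\leq d$. We prove a version of the first result for every one-ended transitive graph, solving a problem of Baccelli and Khezeli for these graphs, and a version of the second for every transitive graph.
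\end{abstract}

\section{Introduction}

The \textbf{wired uniform spanning forest} (WUSF) of an infinite graph is obtained by gluing together all vertices outside a large finite set, sampling a uniform spanning tree of the resulting graph, and letting the finite set grow. Pemantle \cite{Pem} showed that the WUSF of $\Z^d$ is a single tree for $d\leq4$ and has infinitely many trees for $d\geq5$. Benjamini, Lyons, Peres, and Schramm \cite{BLPS} extended this to transitive graphs, where there is one tree if the volume growth is at most quartic and there are infinitely many otherwise.

When there are many trees, can they be told apart? Following the work of Lyons and Schramm \cite{LS} on percolation, Hutchcroft and Nachmias \cite{HN} proved that on a unimodular transitive graph no automorphism-invariant property separates one tree from another. Hutchcroft \cite{H} then considered $k$-tuples of trees. He proved that they cannot be separated by \emph{tail} properties, provided that the graph is Liouville and the trees are one-ended. Baccelli and Khezeli \cite{BK} recently extended his theorem to non-Liouville graphs and to trees with several ends.

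In this paper we address two restrictions that remain. The first is that these results concern whole trees. Each tree splits into \emph{level sets}, or generations, and Baccelli and Khezeli asked whether these too are indistinguishable on non-bipartite unimodular graphs \cite[Problem 11.7]{BK}. The second is that for $k\geq2$ only tail properties are covered. We determine exactly when the tail hypothesis can be replaced by invariance.

We now give the definitions. Our graphs $G=(V,E)$ are infinite, connected, locally finite, and without loops. An \textbf{oriented forest} $\omega$ assigns to each vertex an outgoing edge, its \textbf{arrow}, in such a way that there are no directed cycles. Let $\cO$ be the space of oriented forests, and write $\omega^nv$ for the vertex reached from $v$ by following $n$ arrows. The \textbf{future} of $v$ is the path $(\omega^nv)_{n\geq0}$, and the \textbf{past} of a set consists of the vertices whose futures meet it. Two vertices $u,v$ are in the same \textbf{level set} if $\omega^nu=\omega^nv$ for some $n$. If $G$ is bipartite we label its two classes by the \textbf{parities} $0$ and $1$, and otherwise we give every vertex parity $0$. Parity is constant on each level set.

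We regard the WUSF $\F$ as an element of $\cO$ by orienting the finite spanning trees towards the glued vertex. The oriented limit exists if $G$ is transient \cite[Section 5]{BLPS}. It also exists if all trees are one-ended, since then only one orientation is possible. In that case the past of every finite set is finite. All trees are almost surely one-ended on every transitive graph that is not roughly isometric to $\Z$ \cite{BLPS,LMS}.

A Borel set $\sA\subseteq\cO\times V^k$ is a \textbf{$k$-component property} if membership of $(\omega,\bu)$ depends on $\bu=(u_1,\ldots,u_k)$ only through the trees containing the $u_i$. It is a \textbf{$k$-level property} if it depends on $\bu$ only through their level sets. For $m\in\Z^k$ we write
\[
(\omega,\bu)\sim_m(\eta,\mathbf v)\quad\text{if}\quad
\begin{array}{l}\text{$\omega$ and $\eta$ differ at finitely many vertices, and}\\
\text{$\omega^{n+m_i}u_i=\eta^nv_i$ for every $i$ and all large $n$.}\end{array}
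\]
A Borel set is a \textbf{tail $k$-level property} if it is closed under $\sim_0$, and a \textbf{tail $k$-component property} if it is closed under every $\sim_m$. The closure of a Borel set under any of these relations is Borel, since there are only countably many finite modifications. For forests with one-ended trees, our tail component properties include those of \cite{H}: when finitely many arrows are changed, only the finitely many vertices in their past can move to another tree.

We call a family of objects \textbf{indistinguishable} by a class of properties if, for each property in the class, either almost surely all the objects have it or almost surely none does. We state our results for $\Z^d$ first.

\begin{thm}\label{thm:Zd}
Let $\F$ be the uniform spanning forest of $\Z^d$, where $d\geq5$, and let $k\geq1$.
\begin{enumerate}
\item For each tail $k$-level property $\sA$ there is a deterministic set $P\subseteq\{0,1\}^k$ such that, almost surely, a $k$-tuple of level sets lying in distinct trees has property $\sA$ if and only if its vector of parities belongs to $P$.
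\item The $k$-tuples of distinct trees are indistinguishable by translation-invariant $k$-component properties if and only if $k(d-4)\leq d$.
\end{enumerate}
\end{thm}

Since every tree has level sets of both parities, the first part contains \cite[Theorem 1.1]{H}. The second part says that pairs are indistinguishable exactly when $d\leq8$, triples when $d\leq6$, quadruples and quintuples when $d=5$, and larger tuples never.

Our general results do not assume the Liouville property. For transient $G$, let $\partial$ be the Martin boundary. A random walk $X$ from $v$ converges almost surely to a point $X_\infty\in\partial$, whose law we denote by $\nu_v$. These laws are equivalent, and we put $\nu=\nu_o$ for a fixed vertex $o$. The space $(\partial,\nu)$ is the \textbf{Poisson boundary}: a bounded function of the walk that is almost surely shift-invariant for every starting point is almost surely a function of $X_\infty$ \cite[Section 24]{W}. In particular, $G$ is Liouville exactly when $\nu$ is a point mass. The future of $v$ in $\F$ is a loop-erased random walk, so it converges to a point $\xi(v)\in\partial$. For recurrent $G$ we take $\partial$ to be a single point. Write $\xi(\bu)=(\xi(u_i))_{i=1}^k$, and let $\sW(\bu)$ be the event that $u_1,\ldots,u_k$ lie in distinct trees.

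\begin{thm}\label{thm:level}
Let $G$ be a one-ended transitive graph.
\begin{enumerate}
\item For each tail $k$-level property $\sA$ and each $\varepsilon\in\{0,1\}^k$ there is a Borel set $B_\varepsilon\subseteq\partial^k$ such that, for every $\bu$ with parities $\varepsilon$,
\[(\F,\bu)\in\sA\iff\xi(\bu)\in B_\varepsilon\qquad\text{almost surely on }\sW(\bu).\]
\item If $\Gamma\subseteq\operatorname{Aut}(G)$ is a closed, transitive, unimodular subgroup, then the level sets of $\F$ are indistinguishable by $\Gamma$-invariant $1$-level properties.
\end{enumerate}
\end{thm}

For transient $G$, the case $k=1$ of the first part shows that the tail $\sigma$-algebra of loop-erased random walk, \emph{parametrized by its length}, is generated by its limit in $\partial$. In particular it is trivial on $\Z^d$ for $d\geq3$. Tail triviality of loop-erased random walk is the step identified as missing in \cite{BK}.

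\begin{thm}\label{thm:inv}
Let $G$ be a transitive graph whose WUSF is disconnected, let $\Gamma\subseteq\operatorname{Aut}(G)$ be a closed transitive subgroup, and let $k\geq2$.
\begin{enumerate}
\item The $k$-tuples of distinct trees are indistinguishable by $\Gamma$-invariant $k$-component properties if and only if $G$ has polynomial growth of some degree $d$ with $k(d-4)\leq d$.
\item They are indistinguishable by $\Gamma$-invariant tail $k$-component properties if and only if $\Gamma$ acts ergodically on $(\partial^k,\nu^k)$. This always holds if $k=2$ and $\Gamma$ is unimodular.
\end{enumerate}
\end{thm}

The second part answers the question discussed in \cite[Section 3]{H}. The inequality $k(d-4)\leq d$ comes from work of Hutchcroft and Peres \cite{HP}, extending \cite{BKPS}, who showed that it decides whether every $k$ trees come close together. Our contribution is that this is the only obstruction to indistinguishability. The reduction of invariant properties to tail properties is known for single trees \cite{HN} and single level sets \cite{BK}; ours is a variant of the pivotality arguments of \cite{LS,HN}. We do not treat the free forest, or level sets on graphs with infinitely many ends.

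We use Wilson's algorithm and the mass-transport principle freely, and refer to \cite{LP} for both.

\section{Proof}

\subsection{Tail component properties}

We need Hutchcroft's theorem in the following form. Its extension beyond the Liouville and one-ended setting is due to Baccelli and Khezeli \cite{BK}, and we claim no novelty for the statement. We give a short proof for completeness.

\begin{prop}\label{prop:ray}
Let $G$ be transient, or recurrent with a one-ended uniform spanning tree. For each tail $k$-component property $\sA$ there is a Borel set $B\subseteq\partial^k$ such that $\one_\sA(\F,\bu)=\one_B(\xi(\bu))$ almost surely on $\sW(\bu)$, for every $\bu\in V^k$.
\end{prop}

In the recurrent case $\F$ is connected, so only $k=1$ matters. Two one-ended spanning trees that differ in finitely many edges differ in finitely many arrows, and their futures merge. The claim thus follows from tail triviality \cite[Theorem 8.3]{BLPS}. Assume for the rest of this subsection that $G$ is transient.

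Let $x$ be an infinite path that visits each vertex finitely often, and let $\theta x$ be $x$ with its first step removed. For $\omega\in\cO$, define $x\cdot\omega$ by replacing the arrow at each vertex visited by $x$ with the edge along which $x$ last leaves that vertex. Last visit times increase along the new arrows, so $x\cdot\omega\in\cO$. The future of $x_n$ in $x\cdot\omega$ is the loop-erasure $\LE(\theta^nx)$, and $x\cdot\omega$ agrees with $(\theta x)\cdot\omega$ away from $x_0$. Call $x$ \textbf{good} if any two of the paths $\LE(\theta^nx)$ eventually merge.

\begin{lemma}\label{lem:overwrite}
Let $X$ be a random walk from a vertex $v$, independent of $\F$. Then $X\cdot\F$ has the law of $\F$, and $X$ is almost surely good.
\end{lemma}

\begin{proof}
The first claim uses the argument behind the Markov chain tree theorem \cite{AT}. Consider a finite wired graph containing $v$, with glued vertex $\rho$, and replace the edges out of $\rho$ by a single edge from $\rho$ to $v$. A \emph{state} is a pair $(\omega,y)$, where $\omega$ assigns an arrow to every vertex and the arrows lead from every vertex to $y$. A transition resamples the arrow at $y$ uniformly and moves $y$ to its head.

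The arrows of a state $(\omega',y')$ have a unique cycle, and it contains $y'$. The predecessors of this state are the pairs $(\omega,y)$ in which $y$ precedes $y'$ on the cycle and $\omega$ agrees with $\omega'$ away from $y$. Their transition probabilities to $(\omega',y')$ sum to one. The uniform measure is therefore stationary, both for this chain and for the chain watched when $y=\rho$. The states of the latter are the spanning trees oriented towards $\rho$, and its transition overwrites the tree by a walk from $v$ stopped at $\rho$. This proves the claim in finite volume. It passes to the limit because the probability that $X$ returns to a given finite set after leaving a much larger one tends to zero.

Now fix $w\in V$. If $w$ and $v$ are in the same tree of $X\cdot\F$, then $X$ hits the future of $w$ in $\F$. Both of these events have the probability that $v$ and $w$ are connected in $\F$: the former by the first claim, and the latter by Wilson's algorithm. They therefore coincide almost surely. In particular, almost surely on the event that $X$ visits $w$, the vertex $w$ is in the tree of $v$ in $X\cdot\F$.
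\end{proof}

For $\bx=(x^1,\ldots,x^k)$ we write $\bx\cdot\omega=x^1\cdot(x^2\cdots(x^k\cdot\omega))$. We let $\bX$ denote a tuple of independent random walks started at $\bu$ and independent of $\F$, so that $\bX\cdot\F$ has the law of $\F$.

\begin{lemma}\label{lem:01}
If a Borel set $\sE\subseteq\cO$ is invariant under changing finitely many arrows within $\cO$, then $\P(\F\in\sE)\in\{0,1\}$.
\end{lemma}

\begin{proof}
The function $g_k(\bx)=\P(\bx\cdot\F\in\sE)$ is shift-invariant in each coordinate. By Lemma~\ref{lem:overwrite}, $\E g_k(x^1,\ldots,x^{k-1},X)=g_{k-1}(x^1,\ldots,x^{k-1})$ wherever the walk $X$ starts. By the Markov property and martingale convergence, the same equality holds almost surely without the expectation. Induction gives $g_k(\bX)=\P(\F\in\sE)$ almost surely, so $\{\bX\cdot\F\in\sE\}$ is independent of $\bX$. But $\bX$ determines the arrows of $\bX\cdot\F$ at $u_1,\ldots,u_k$. Since $k$ and $\bu$ are arbitrary, $\sE$ is independent of every cylinder event.
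\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ray}]
Call $\bx$ \emph{separated} if, for each $i$, the path $\LE(x^i)$ has only finitely many vertices in the set $S_{i-1}$ of vertices visited by $x^1,\ldots,x^{i-1}$. In this case let $a_i(\bx)$ be the first vertex of $\LE(x^i)$ from which it avoids $S_{i-1}$. For every $\omega$, the future of $a_i(\bx)$ in $\bx\cdot\omega$ is a terminal segment of $\LE(x^i)$. Put
\[g(\bx)=\P\bigl((\bx\cdot\F,(a_i(\bx))_{i=1}^k)\in\sA\bigr)\]
if $\bx$ is separated, and $g(\bx)=0$ otherwise. By Lemma~\ref{lem:01}, $g$ takes values in $\{0,1\}$.

If all the paths are good, shifting one of them changes its loop-erasure by finitely many vertices and changes $\bx\cdot\omega$ at no more than one vertex. It therefore does not change $g$. By Fubini's theorem, $g(\bX)$ is, for each $i$, almost surely a function of $X^i_\infty$ and $(X^j)_{j\neq i}$. Taking these $k$ conditional expectations in turn and using independence, we find a Borel set $B$ with $g(\bX)=\one_B(\bX_\infty)$ almost surely. The set $B$ obtained for $(o,\ldots,o)$ works for every $\bu$, by the Markov property at times when the walks have positive probability to be at $u_1,\ldots,u_k$.

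Suppose that all the walks are good and that $\LE(X^i)$ meets $S_{i-1}$ for some $i$, which we take to be minimal. For $j<i$ the future of $u_j$ in $\bX\cdot\F$ is $\LE(X^j)$, and the future of any vertex of $S_j$ either enters $S_{j-1}$ or merges with $\LE(X^j)$. By induction, $S_{i-1}$ is covered by the trees of $u_1,\ldots,u_{i-1}$. As the future of $u_i$ enters $S_{i-1}$, one of these trees contains $u_i$.

Thus, almost surely on the event that the $u_i$ are in distinct trees of $\bX\cdot\F$, the tuple $\bX$ is separated, $a_i(\bX)=u_i$, and the future of $u_i$ converges to $X^i_\infty$. On this event $\one_\sA(\bX\cdot\F,\bu)=g(\bX)=\one_B(\bX_\infty)$ almost surely, as required.
\end{proof}

\subsection{Finite modifications}

For the rest of Section 2, $G$ is transitive and not roughly isometric to $\Z$, so that pasts of finite sets in $\F$ are finite. We write $B(x,r)$ for the ball of radius $r$ about $x$.

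Call a finite set $S$ \textbf{closed} if no arrow points into it from outside. A \textbf{filling} of $S$ is a choice of arrows on $S$ with no cycle in $S$. Refilling a closed set always gives an oriented forest. The following statement is clear in finite volume, and passes to the limit because being closed is a cylinder event:
\begin{equation}\label{eq:gibbs}
\text{given the arrows outside $S$, if $S$ is closed then $\F|_S$ is a uniform filling.}
\end{equation}

\begin{lemma}\label{lem:density}
Let $\sigma$ be a Borel map from a set of full measure in $\cO$ to $\cO$. Suppose that $\sigma$ changes finitely many arrows of each forest and is at most $M$-to-one. Then $\P(\sigma\F\in\sE)\leq M\,\P(\F\in\sE)$ for every Borel set $\sE$.
\end{lemma}

\begin{proof}
Partition the domain, up to a null set, according to the past $S$ of the set of changed vertices and the fillings $\omega|_S$ and $(\sigma\omega)|_S$. There are countably many pieces. On each, $\sigma$ is injective and preserves probability by \eqref{eq:gibbs}. Each forest lies in at most $M$ of their images.
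\end{proof}

We will modify the forest near the points of a sparse random set. Give the vertices i.i.d.\ uniform labels, independent of $\F$, and let $\Pi_r$ be the set of $x$ whose label is the smallest in $B(x,2r+2)$. Distinct points of $\Pi_r$ are more than $2r+2$ apart. The process $\Pi_r$ is invariant and has finite range of dependence. Hence any given infinite set almost surely contains infinitely many points of $\Pi_r$, and infinitely many points at distance greater than $r$ from $\Pi_r$.

\subsection{Tail level properties}

In this subsection $G$ is also one-ended. Let $\delta=2$ if $G$ is bipartite and $\delta=1$ otherwise. We will show that a tail level property is unaffected by moving a level set $\delta$ steps up its tree. To do so we reroute a future far from its starting point, changing its length. The next lemma provides room for this. Its first step is Tutte's construction of a peripheral cycle \cite{T}, which was applied to cycle lengths by Bondy and Vince \cite{BV}.

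\begin{lemma}\label{lem:gadget}
There is a finite set $\Lambda$, containing some vertex together with all its neighbours, with the following property. If $a,b\in\Lambda$ are distinct and both have neighbours outside $\Lambda$, then the differences between the lengths of the simple paths from $a$ to $b$ in $\Lambda$ generate the group $\delta\Z$.
\end{lemma}

\begin{proof}
We may ignore multiple edges. Every one-ended transitive graph is $3$-connected \cite[Lemma 2.4]{B}. For a cycle $C$, let $U$ be the unique infinite component of $G-C$. Choose $C$ to minimize the finite number $|V\setminus U|$.

We claim that every vertex of $C$ has a neighbour in $U$. At least three do, by $3$-connectivity. Suppose that $I$ is a maximal nonempty arc of vertices that do not, and let $p,q$ be the vertices of $C$ on either side of it. A shortest path in $G-\{p,q\}$ from $I$ to $C\setminus(I\cup\{p,q\})$ has its interior outside $C$, and hence outside $U$. Together with the arc of $C$ through $p$ that joins its endpoints, it forms a cycle avoiding the connected set $U\cup\{q\}$. This contradicts minimality.

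By a \emph{ray} we mean an infinite simple path that starts in $C$ and does not return to $C$. By Menger's theorem and compactness, there are three disjoint rays. Every $v\in C$ is the start of some ray. Following this ray until it first meets one of the three, if it does, and then following that one, we get a ray from $v$ disjoint from at least two of the three. So if $v_1,v_2$ are consecutive vertices of $C$, there is a vertex $y\in C\setminus\{v_1,v_2\}$ such that, for each $j\in\{1,2\}$, there are disjoint rays from $v_j$ and $y$.

We now choose four finite sets in turn:
\begin{itemize}
\item a connected set $J\subseteq U$ containing all neighbours of $C$ in $U$;
\item a set $D\supseteq J\cup(V\setminus U)$ such that $G-D$ is connected;
\item a connected set $J'\subseteq V\setminus D$ containing all neighbours of $D$ outside $D$;
\item a set $\Lambda\supseteq D\cup J'$ that induces a $2$-connected graph, and contains an odd cycle if $G$ does.
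\end{itemize}
The last choice is possible because $G$ is $2$-connected. The set $\Lambda\setminus D$ is connected, since any path from it to $D$ meets $J'$ before $D$. All neighbours of $D$ lie in $\Lambda$, so vertices $a,b$ as in the statement lie in $\Lambda\setminus D$.

Fix $j$. We claim that there are two disjoint paths in $\Lambda$ from $\{a,b\}$ to $\{v_j,y\}$ that avoid the rest of $C$. By Menger's theorem it suffices to find one such path avoiding any given vertex $w$. If $w\notin D$, there is a path in $\Lambda\setminus\{w\}$ from $\{a,b\}$ to $C$. It meets $J$ before $C$, and from there we continue through $J$ to $y$. If $w\in D$, one of the two disjoint rays from $v_j$ and $y$ avoids $w$. We follow it until it leaves $D$, and continue through $\Lambda\setminus D$ to $a$. This proves the claim.

Joining the two paths by either arc of $C$ gives two simple paths from $a$ to $b$. Let $s$ be the length of the arc from $y$ to $v_1$ that avoids $v_2$. The lengths of the two paths differ by $|C|-2s$ for $j=1$ and by $|C|-2s-2$ for $j=2$, so our group contains $2$. If $G$ is bipartite, all differences are even. Otherwise, two disjoint paths in $\Lambda$ from $\{a,b\}$ to an odd cycle give an odd difference.
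\end{proof}

Let $\sA$ be a tail $k$-level property. For $m\in\Z^k$, let $f_m(\omega,\bu)$ be the indicator that $(\omega,\bu)\sim_m(\eta,\mathbf v)$ for some $(\eta,\mathbf v)\in\sA$. Then $f_0=\one_\sA$, and
\begin{equation}\label{eq:cocycle}
f_{m+p}(\omega,\bu)=f_m(\eta,\mathbf v)\qquad\text{whenever }(\omega,\bu)\sim_p(\eta,\mathbf v).
\end{equation}

\begin{lemma}\label{lem:period}
Almost surely on $\sW(\bu)$, the function $m\mapsto f_m(\F,\bu)$ has period $\delta$ in each coordinate.
\end{lemma}

\begin{proof}
By symmetry we consider only the first coordinate. Fix $m_2,\ldots,m_k$ and write $f_t(\omega)=f_{(t,m_2,\ldots,m_k)}(\omega,\bu)$ for $t\in\Z$. For each vertex $x$, choose an image $\Lambda_x$ of $\Lambda$ under an automorphism so that $B(x,1)\subseteq\Lambda_x\subseteq B(x,r)$, where $r$ is a constant. The sets $\Lambda_x$ with $x\in\Pi_r$ are disjoint.

Let $R>r$, and let $\gamma$ be the future of $u_1$ in $\F$. Consider the points $x\in\Pi_r\setminus B(u_1,R)$ for which $\gamma$ has at least two vertices in $\Lambda_x$. Such points exist almost surely, since $\gamma$ meets $\Pi_r$ infinitely often. Let $z$ be the one for which $\gamma$ enters $\Lambda_z$ earliest. Let $a$ and $b$ be the first and last vertices of $\gamma$ in $\Lambda_z$. They are distinct, and both have neighbours outside $\Lambda_z$.

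List the simple paths from $a$ to $b$ in $\Lambda_z$ as $P_1,\ldots,P_q$, with repetitions so that $q$ is a constant, and let $\ell_j$ be the length of $P_j$. Define $\sigma_j\F$ by directing the arrows of $P_j\setminus\{b\}$ along $P_j$. The future of $b$ is unchanged, so $\sigma_j\F\in\cO$. The new future of $u_1$ follows $\gamma$ to $a$, then $P_j$, then $\gamma$ from $b$ onwards.

The rule defining $z$ selects the same point in $\sigma_j\F$. Indeed, the new future still has two vertices in $\Lambda_z$, is unchanged before it enters $\Lambda_z$, and gains no vertices outside $\Lambda_z$. Given $\Pi_r$, the map $\sigma_j$ is therefore at most $M$-to-one, where $M=\deg(o)^{|\Lambda|}$ does not depend on $R$. Fix $t$ and $\epsilon>0$, and take a function $\varphi$ of finitely many arrows with $\P(f_t(\F)\neq\varphi(\F))\leq\epsilon$. For large $R$ we have $\varphi(\sigma_j\F)=\varphi(\F)$, and Lemma~\ref{lem:density} gives $\P(f_t(\sigma_j\F)\neq f_t(\F))\leq(M+1)\epsilon$. Hence
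\begin{equation}\label{eq:far}
\lim_{R\to\infty}\P\bigl(f_t(\sigma_j\F)\neq f_t(\F)\bigr)=0\qquad\text{for all $t$ and $j$.}
\end{equation}

Next, the probability that $\sW(\bu)$ holds and the future of some $u_i$ with $i\geq2$ meets $\Lambda_z$ tends to zero as $R\to\infty$. To see this we may assume that $G$ is transient, since otherwise $\F$ is connected. Run Wilson's algorithm starting with $u_1,\ldots,u_k$. On $\sW(\bu)$, the future of $u_i$ lies in the trace of a random walk that is independent of $z$. The transition probabilities satisfy $p_n(u_i,x)\leq p_{2\lfloor n/2\rfloor}(o,o)$, which is summable in $n$. So the Green function vanishes at infinity, and the assertion follows.

When those futures avoid $\Lambda_z$, we have $(\sigma_j\F,\bu)\sim_{(\ell_j-\ell_{j'},0,\ldots,0)}(\sigma_{j'}\F,\bu)$, and \eqref{eq:cocycle} gives
\[f_{t+\ell_j}(\sigma_j\F)=f_{t+\ell_{j'}}(\sigma_{j'}\F)\qquad\text{for all }t,j,j'.\]
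Let $R\to\infty$ and apply \eqref{eq:far} and Lemma~\ref{lem:gadget}. We find that for each $N$, almost surely on $\sW(\bu)$, there is a set $L\subseteq\{1,\ldots,|\Lambda|\}$ whose differences generate $\delta\Z$ and which satisfies
\[f_{t+\ell}(\F)=f_{t+\ell'}(\F)\qquad\text{for all $\ell,\ell'\in L$ and $|t|\leq N$.}\]
There are finitely many possible sets $L$, so one of them works for every $N$. The periods of $(f_t(\F))_{t\in\Z}$ form a group, which therefore contains $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}(1)]
Let $\sA_\varepsilon$ be the closure of $\{(\eta,\mathbf v)\in\sA:\mathbf v\text{ has parities }\varepsilon\}$ under all the relations $\sim_m$. This is a tail $k$-component property. If $\bu$ has parities $\varepsilon$, then $(\F,\bu)\in\sA_\varepsilon$ if and only if $f_m(\F,\bu)=1$ for some $m\in\delta\Z^k$. By Lemma~\ref{lem:period}, this is equivalent to $(\F,\bu)\in\sA$ almost surely on $\sW(\bu)$. Now apply Proposition~\ref{prop:ray} to $\sA_\varepsilon$.
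\end{proof}

\subsection{Invariant properties}

An \textbf{$r$-meeting point} of a tuple of trees is a vertex within distance $r$ of each of them. We treat two settings at once. In the first, an \textbf{object} is a $k$-tuple of distinct trees, and its \textbf{sites} are its $r_0$-meeting points for some fixed $r_0$. In the second, an object is a level set, and its sites are its vertices. In both, each vertex is a site of a bounded number of objects.

\begin{prop}\label{prop:reduce}
Suppose that $\Gamma$ is closed, transitive and unimodular, and that almost surely every object has infinitely many sites.
\begin{enumerate}
\item If a finite set $Z(O)\subseteq V$ is assigned to each object $O$ as a measurable $\Gamma$-equivariant function of $(O,\F,\Pi_r)$, then almost surely every $Z(O)$ is empty.
\item Every $\Gamma$-invariant property of objects agrees almost surely, on all objects, with a $\Gamma$-invariant tail property.
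\end{enumerate}
\end{prop}

\begin{proof}
(1) For each $O$, let every vertex of $Z(O)$ send mass $1/|Z(O)|$ to every site of $O$. Each vertex receives a bounded mass, while a vertex belonging to some $Z(O)$ sends an infinite mass. The claim follows from the mass-transport principle.

(2) Let $\sA$ be the property. Fix $r$, let $S_x$ be the set of vertices whose past is contained in $B(x,r)$, and let $S=\bigcup_{x\in\Pi_r}S_x$. Each $S_x$ is closed. Each vertex of $B(x,r)\setminus S_x$ is reached from outside $B(x,r)$ by a path of arrows in $B(x,r+1)\setminus S_x$. It follows that refilling any of the sets $S_x$, $x\in\Pi_r$, leaves all of these sets unchanged. Let $\cG$ be generated by $\Pi_r$, $S$, and the arrows outside $S$. Applying \eqref{eq:gibbs} to finite unions of the $S_x$ shows that, given $\cG$, their fillings are independent and uniform.

Every tree or level set under consideration is infinite, so almost surely it has a vertex outside $S$. Futures of such vertices avoid $S$. The objects of $\F$ are thus in bijection with those of the $\cG$-measurable forest $\F|_{V\setminus S}$. For an object $O$, represented by a tuple $\bu$ of vertices outside $S$, and for $x\in\Pi_r$, define
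\[I(O,x)=\P\bigl(\text{some refilling of $S_x$ changes $\one_\sA(\F,\bu)$}\bigm|\cG\bigr).\]
This does not depend on the representative.

Given $\cG$, the indicator $\one_\sA(\F,\bu)$ agrees with a function of finitely many of the fillings outside an event of probability at most $\epsilon$. If $M$ bounds the number of fillings of any $S_x$, it follows that $I(O,x)\leq(M+1)\epsilon$ for all but finitely many $x$. Since $\epsilon$ is arbitrary, $I(O,\cdot)$ vanishes at infinity. Unless it is identically zero, its maximizers form a finite nonempty set, chosen equivariantly. By (1), it is almost surely identically zero for every $O$.

The event $\{o\in\Pi_r\}$ has positive probability and is independent of $\F$. We deduce that almost surely, for every $r$, no refilling of $S_o$ changes $\one_\sA(\F,\mathbf z)$ for any tuple $\mathbf z$ outside $S_o$ that represents an object.

Finally, suppose that $\bu$ represents an object and that $(\F,\bu)\sim_m(\eta,\mathbf v)$, where $m=0$ in the case of level sets. Since pasts are finite, $S_o$ increases to $V$ as $r\to\infty$. For large $r$, the forest $\eta$ is therefore obtained by refilling $S_o$. Choose $z_i\notin S_o$ in the tree, respectively the level set, of $u_i$. Its future is the same in $\eta$, so in $\eta$ it belongs to the tree, respectively the level set, of $v_i$. Thus
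\[\one_\sA(\F,\bu)=\one_\sA(\F,\mathbf z)=\one_\sA(\eta,\mathbf z)=\one_\sA(\eta,\mathbf v).\]
So $\sA$ agrees almost surely with its closure under the relevant relations, which is an invariant tail property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}(2)]
If a level set is finite then so is its past, and its tree has a lowest level set, which is finite. Proposition~\ref{prop:reduce}(1), applied to single trees, rules this out. All level sets are therefore infinite, and by Proposition~\ref{prop:reduce}(2) it suffices to consider an invariant tail $1$-level property $\sA$.

Let $\varepsilon$ be the parity of $o$, and let $B_\varepsilon$ be given by Theorem~\ref{thm:level}(1). Since $\xi(v)$ has law $\nu_v$, the set $B_\varepsilon$ is invariant up to null sets under the elements of $\Gamma$ that preserve parity. The harmonic function $h(v)=\nu_v(B_\varepsilon)$ thus takes at most two values, and is constant by the maximum principle. As $h(X_n)\to\one_{B_\varepsilon}(X_\infty)$ almost surely, the constant is $0$ or $1$. By transitivity, $\P((\F,v)\in\sA)=h(o)\in\{0,1\}$ for every $v$.
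\end{proof}

It remains to decide when tuples of trees have infinitely many meeting points. From now on $\F$ is disconnected, and so has infinitely many trees.

\begin{lemma}\label{lem:rewire}
If with positive probability some $k$-tuple of distinct trees has only finitely many $r$-meeting points, then with positive probability some such tuple has none.
\end{lemma}

\begin{proof}
Let $T_1,\ldots,T_k$ be such a tuple and let $T$ be another tree. Take a ball that meets $T$ and contains $B(x,r)$ for every $r$-meeting point $x$. Its past $S$ is finite, closed and connected, and some $s\in S\cap T$ has an arrow leaving $S$. Keep this arrow, and refill the rest of $S$ with a spanning tree of $S$ directed towards $s$. Each $T_i$ becomes $T_i\setminus S$, and the new tuple has no $r$-meeting point. There are countably many choices of $S$ and its fillings, so the claim follows from \eqref{eq:gibbs}.
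\end{proof}

We use the following standard facts about transitive graphs; see \cite[Sections 5, 12 and 14]{W} and \cite[Chapters 8 and 14]{LP}. Either $|B(o,n)|\asymp n^d$ for an integer $d$, or $p_n(o,o)$ decays faster than every power of $n$. In the first case $p_n(o,o)=O(n^{-d/2})$, the graph is Liouville, and every closed transitive group of automorphisms is unimodular. Since $\F$ is disconnected, we then have $d\geq5$. We also need the following result, which is \cite[Theorem 1.5]{HP} for the hypergraph consisting of one edge and $k$ boundary vertices.

\begin{thm}[Hutchcroft and Peres]\label{thm:HP}
Let $G$ be transitive with $|B(o,n)|\asymp n^d$, where $d\geq5$. If $k(d-4)\leq d$, then for some $r_0$ almost surely every $k$-tuple of distinct trees has an $r_0$-meeting point. Otherwise, for every $r$, almost surely some $k$-tuple of distinct trees has no $r$-meeting point.
\end{thm}

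\begin{proof}[Proof of Theorem~\ref{thm:inv}(1)]
Suppose that $G$ has polynomial growth of degree $d$ and that $k(d-4)\leq d$. By Theorem~\ref{thm:HP} and Lemma~\ref{lem:rewire}, almost surely every $k$-tuple has infinitely many $r_0$-meeting points. By Proposition~\ref{prop:reduce}, every invariant property agrees with a tail property. Since $G$ is Liouville, Proposition~\ref{prop:ray} gives indistinguishability.

Conversely, suppose that the condition fails. Choose $r$ so that with positive probability some $k$-tuple has an $r$-meeting point. This is an invariant property, so it suffices to show that with positive probability some $k$-tuple has none. For polynomial growth this is Theorem~\ref{thm:HP}. Otherwise, by Lemma~\ref{lem:rewire}, it is enough to show that any two distinct trees have only finitely many $r$-meeting points.

Independent walks from $u$ and $v$ have $Q(u,v)=\sum_n(n+1)p_n(u,v)$ intersections in expectation. Run Wilson's algorithm starting with $u_1,u_2,v_1,v_2$. If $u_1$ and $u_2$ are in distinct trees that contain $v_1$ and $v_2$ respectively, then the walks from $u_i$ and $v_i$ intersect for both $i=1$ and $i=2$. This has probability at most $Q(u_1,v_1)Q(u_2,v_2)$. The expected number of $r$-meeting points of the trees of $u_1$ and $u_2$, counted on the event that these are distinct, is therefore at most
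\begin{align*}
\sum_x\sum_{v_1,v_2\in B(x,r)}Q(u_1,v_1)Q(u_2,v_2)&\leq|B(o,r)|^2\sum_vQ(o,v)^2\\
&=|B(o,r)|^2\sum_n\binom{n+3}{3}p_n(o,o)<\infty.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}(2)]
We first claim that a Borel set $B$ has $\nu^k(B)>0$ if and only if $\P(\sW(\bu),\,\xi(\bu)\in B)>0$ for some $\bu$. The `if' direction holds because, on $\sW(\bu)$, Wilson's algorithm makes $\xi(\bu)$ the limit of $k$ independent walks. For the converse, independent walks intersect finitely often, since $Q$ is finite. By the Markov property at a large time, there is a $\bu$ from which, with positive probability, the walks are disjoint and have their limit in $B$. Wilson's algorithm now gives the claim.

Let $\sA$ be an invariant tail property, and let $B$ be given by Proposition~\ref{prop:ray}. By the claim, $B\,\triangle\,gB$ is null for every $g\in\Gamma$. If the action is ergodic then $B$ is null or conull, and the claim gives indistinguishability. If it is not, there is a strictly invariant Borel set $B$ that is neither null nor conull \cite[Appendix B]{Z}. Having futures that converge to a point of $B$ is then an invariant tail property that distinguishes tuples.

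Ergodicity for $k=2$ is the graph version of Kaimanovich's double ergodicity theorem \cite{K2}; here is a proof. Let $\Gamma$ be unimodular and let $B\subseteq\partial^2$ be invariant up to null sets. The function $h(x,y)=(\nu_x\otimes\nu_y)(B)$ is invariant, and harmonic in each variable. Let $X,Y$ be independent walks from $o$. By the mass-transport principle,
\[\E h(X_m,Y_n)^2=\sum_{z,y}p_m(z,o)p_n(z,y)h(o,y)^2=c_{m+n},\qquad\text{where }c_n=\E h(o,Y_n)^2.\]
Hence $\E[(h(X_m,Y_1)-h(X_m,o))^2]=c_{m+1}-c_m$. The left side is the second moment of a martingale, so it is nondecreasing in $m$. The right side is summable, so both vanish. Thus $h(x,y)=h(x,o)$ for every $x$ and every neighbour $y$ of $o$, and by invariance $h$ is constant. Martingale convergence gives $\nu^2(B)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
Since $\Z^d$ is Liouville, part (1) follows from Theorem~\ref{thm:level}(1). Part (2) follows from Theorem~\ref{thm:inv}(1) if $k\geq2$, and from Theorem~\ref{thm:level}(2) if $k=1$.
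\end{proof}

\section{Triples of trees may or may not be distinguishable}

The last assertion of Theorem~\ref{thm:inv} does not extend to triples. Consider the $7$-regular triangulation, drawn as a regular tiling of the hyperbolic plane, so that its automorphisms act by isometries. The random walk converges to a point of the circle at infinity, and the law of this point has no atoms \cite{ABGN}. Given three distinct points of the circle, let $D$ be the distance from the centre of the ideal triangle they span to the nearest vertex of the tiling. With two of the points fixed, the centre moves injectively along two equidistant curves as the third varies. Each of these curves meets any hyperbolic circle at most twice, so $D$ takes each value only countably often. Thus $D$ is an invariant function on $(\partial^3,\nu^3)$ whose law has no atoms, and triples of trees are distinguishable by invariant tail properties. This disproves the suggestion at the end of \cite[Section 3]{H}.

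On the other hand, there are non-Liouville Cayley graphs on which tuples of every size are indistinguishable by invariant tail properties. Let $\Gamma=F_2\wr\Z$, with the generators that move the lamplighter by $\pm1$ or multiply the current lamp by a free generator or its inverse. The lamplighter is recurrent, so the lamp at each $z\in\Z$ converges to an infinite reduced word $\zeta_z$, and these words are i.i.d. Given $\zeta=(\zeta_z)_{z\in\Z}$, we can specify $X_n$ by the position and range of the lamplighter together with two pieces of data for each $z$ in the range: the length of the common prefix of the lamp and $\zeta_z$, and the rest of the lamp's word. The prefix has length at most $n$. The rest has bounded expected length given the lamplighter's path, and hence bounded entropy. Since the range has expected size $O(\sqrt n)$, the conditional entropy of $X_n$ given $\zeta$ is $O(\sqrt n\log n)$. By Kaimanovich's criterion \cite[Theorem 4.6]{K1}, an equivariant quotient of the Poisson boundary with sublinear conditional entropy is the whole boundary. So $\zeta$ is the Poisson boundary. The generator of $\Z$ acts on it as a Bernoulli shift, and is therefore ergodic on all its powers, so that Theorem~\ref{thm:inv}(2) applies for every $k\geq2$. Monod \cite{M} used Bernoulli shifts of lamps in a similar way.

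Finally, Theorem~\ref{thm:level} fails for quasi-transitive graphs, even non-bipartite ones. Subdivide every edge of $\Z^5$ once, and attach a pendant triangle to each original vertex. This graph is Liouville and one-ended, and every future eventually alternates between original and subdividing vertices. The condition that $\omega^nu$ is an original vertex for all large even $n$ is an invariant tail level property that holds for some level sets and fails for others.

\end{document}
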